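\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Roman{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ma}{\mathfrak{a}}
\newcommand{\ml}{\mathfrak{l}}
\newcommand{\mz}{\mathfrak{z}}
\newcommand{\mk}{\mathfrak{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sY}{\mathscr{Y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
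\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Rough structure via bimodules]{Induced bimodules and the rough structure of generalized Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mazorchuk and Stroppel on the rough structure of generalized Verma modules for Levi factors of type $A$. The induced module is compared with an induced bimodule, on which only the semisimple part of the Levi factor acts from the right. The only substantial inputs are the Bernstein-Gelfand classification of projective functors and Young's rule. The same argument yields the uniqueness of categorified cell modules.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

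The composition multiplicities of Verma modules are values of Kazhdan-Lusztig polynomials. It is natural to ask how much of this survives when the Borel subalgebra is replaced by a parabolic one, and the character by an arbitrary simple module.

Let $\g=\n^-\oplus\ml\oplus\n$ be a complex reductive Lie algebra with parabolic subalgebra $\p=\ml\oplus\n$. Write $\ml=\ma\oplus\mz$, with $\ma$ semisimple and $\mz$ the center of $\ml$. A simple $\ml$-module $V$ gives the {\em generalized Verma module}
\[
\Delta(\p,V)=U(\g)\otimes_{U(\p)}V,
\]
with unique simple quotient $L(\p,V)$. In view of Stafford's examples \cite{St}, one cannot expect $\Delta(\p,V)$ to have finite length. One asks instead for the multiplicities of a distinguished class of simple subquotients, the {\em rough structure}. It was determined for modules $V$ with minimal annihilator by Khomenko and Mazorchuk \cite{KM}, building on work of Mili\v{c}i\'c and Soergel \cite{MiSo}.

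For $\ma$ of type $A$, Mazorchuk and Stroppel \cite{MS} removed the minimality assumption. To any simple $\ma$-module with regular integral central character they attach a simple $\ma$-module $\overline{N}$ and a simple highest weight $\ma$-module $L(y\cdot\mu)$. For a simple $\ma$-module $N$ they consider the category $\cO\{\p,\Coker(N\otimes E)\}$ of $\g$-modules, which we abbreviate as $\sY_N$, and its integral part $\sY_{N,\mathrm{int}}$. The simple objects of these categories need not be simple $\g$-modules. Their simple quotients form a set denoted by $\Irr^{\g}$, and each $X\in\Irr^{\g}$ has the form $L(\p,V_X)$. All these notions are recalled below. The purpose of this paper is a new proof of the main result of \cite{MS}, which is Theorem~III there (see Theorem~\ref{main}):

\begin{theoremintro}[Mazorchuk-Stroppel]\label{thmI}
Let $\ma$ be of type $A$. There is a blockwise equivalence $\xi:\sY_{\overline{N},\mathrm{int}}\to\sY_{L(y\cdot\mu),\mathrm{int}}$ preserving proper standard modules. If $\hat\xi$ is the induced bijection on $\Irr^{\g}$, then for all $X,Y\in\Irr^{\g}(\sY_{\overline{N},\mathrm{int}})$ we have
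\[
[\Delta(\p,V_X):L(\p,V_Y)]=[\Delta(\p,V_{\hat\xi(X)}):L(\p,V_{\hat\xi(Y)})].
\]
\end{theoremintro}

The right hand side is a multiplicity in category $\cO$, and so can be computed from Kazhdan-Lusztig polynomials.

The proof in \cite[Section~11]{MS} goes through Harish-Chandra bimodules for $\g$. This requires a projective object which generates the category under translation, and a positive answer to Kostant's problem for several simple and induced modules. These answers rest on Kazhdan-Lusztig cells, twisting functors and Gelfand-Kirillov dimension. The part concerning $\ma$ alone has since been revisited, again by means of cells, in \cite[Theorem~23]{CCM} and \cite[Subsection~4.3]{MMM}. The versions for Lie superalgebras in \cite[Section~5]{CM} and \cite[Section~7]{CCM} follow the scheme of \cite{MS}. We are not aware of a proof of Theorem~\ref{thmI} which departs from that scheme.

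Our idea is to let only $\ma$ act from the right. We call an $\ma$-module {\em terminal} if it cannot be translated to a more singular central character (Definition~\ref{defterminal}). The modules $\overline{N}$ and $L(y\cdot\mu)$ are terminal and have the same annihilator. Theorem~\ref{thmI} is then explained by the following formula, whose right hand side sees only this annihilator (see Theorem~\ref{formula}):

\begin{theoremintro}\label{thmII}
Let $\ma$ be of type $A$, let $N$ be a simple terminal $\ma$-module and set $R=U(\ma)/\Ann N$. Let $B,B'$ be simple $U(\ml)$-$R$-bimodules which are locally finite for the adjoint action of $\ma$. Then $B\otimes_RN$ has a unique simple quotient $T_N(B)$, and
\[
[\Delta(\p,T_N(B)):L(\p,T_N(B'))]=[\Delta(\p,B):L(\p,B')].
\]
Every simple $\ml$-module with integral central character over $\ma$ has the form $T_N(B)$ for some $N$ and $B$.
\end{theoremintro}

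The proof has two steps. First, a dimension count based on Young's rule shows that a terminal module is killed by every indecomposable projective endofunctor other than the identity. This replaces the theory of cells, the twisting functors and the dimension estimates. Second, it follows that ${}_-\otimes_RN$ is fully faithful and has an exact right adjoint. This property can be checked after restriction to $\ma$, so it holds at once for every Lie algebra containing $\ma$. Hence we need no projective objects for $\g$, no stratified algebras and no case of Kostant's problem for $\g$. As in \cite{MS}, the central character over $\ma$ is assumed to be integral. We do not need it to be regular, and we do not restrict the central character over $\g$.

Several ingredients are not new. The vanishing in the first step is proved in \cite[Subsection~11.6]{MS} for the modules used there, by an argument which also involves a Specht module. The passage to an extremal translate of a simple module is taken from the proof of \cite[Theorem~23]{CCM}. The adjoint pair in the second step is modelled on that of \cite{BG} and \cite{MiSo}. Harish-Chandra bimodules over an algebra and a subalgebra occur, for instance, in \cite{Ma} and \cite[Section~3]{LMM}. Our contribution is the count in Proposition~\ref{key} and the use of such bimodules to obtain the multiplicities directly.

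\smallskip
\noindent{\bf A structural overview.}
Section~\ref{s2} treats terminal modules and contains all arguments specific to type $A$ that are needed for the two theorems. Section~\ref{s3} compares modules with bimodules. Section~\ref{s4} proves Theorem~\ref{thmII} and restates it as Theorem~\ref{thmI}. In Section~\ref{s5} we deduce the uniqueness theorem of \cite{MS} for categorified cell modules.

\smallskip
\noindent{\bf General terminology.}
We work over $\C$ and assume throughout that $\ma$ is a direct sum of algebras $\mathfrak{sl}_k$. We write $U=U(\ma)$, and $W$ is the Weyl group of $\ma$, acting on weights by the dot-action. The letter $E$ always denotes a finite-dimensional $\ma$-module. Schur's lemma is used in the form \cite[2.6.5]{Di}. For a module or bimodule $M$ and a simple one $S$, the {\em multiplicity} $[M:S]$ is the supremum, over all finite filtrations of $M$, of the number of factors isomorphic to $S$.

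\section{Projective functors and terminal modules}\label{s2}

In this section all modules are $\ma$-modules and all weights are integral.

\subsection{Projective functors}

Let $\cZ$ be the category of modules on which the center of $U$ acts locally finitely. It is stable under $E\otimes{}_-$, see \cite[Corollary~2.6]{BG}. Let $\chi_\mu$ be the central character of the Verma module $M(\mu)$, and let $\pr_\mu:\cZ\to\cZ_\mu$ be the projection onto the modules with generalized central character $\chi_\mu$. The {\em projective functors} $\cZ_\mu\to\cZ_\nu$ are the direct summands of the functors $\pr_\nu(E\otimes{}_-)$. They are exact and closed under composition.

Let $G_\mu$ be the complexified Grothendieck group of the block $\cO_\mu$ of category $\cO$ for $\ma$. Via $w[M(\lambda)]=[M(w\cdot\lambda)]$ it is the permutation module of $W$ on the orbit $W\cdot\mu$. We use the classification of projective functors \cite[Theorems~3.3 and~3.4]{BG} in the following form:
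\begin{enumerate}[(P1)]
\item Each projective functor $\cZ_\mu\to\cZ_\nu$ is a finite direct sum of indecomposable ones, and the identity functor of $\cZ_\mu$ is indecomposable.
\item The maps $[\theta]:G_\mu\to G_\nu$, where $\theta$ runs through the indecomposable projective functors $\cZ_\mu\to\cZ_\nu$, form a basis of $\Hom_W(G_\mu,G_\nu)$.
\end{enumerate}
(The indecomposable functors are indexed by the $W$-orbits on $(W\cdot\mu)\times(W\cdot\nu)$, so their number is the dimension of this space. They send the dominant Verma module to distinct indecomposable projective modules, which gives the linear independence.)

The following fact is well known, compare \cite[Kapitel~5]{Ja}.

\begin{lemma}\label{ann}
Let $M,M'$ have central character $\chi_\mu$, with $\Ann M\subset\Ann M'$. Then every projective functor $\theta$ which kills $M$ also kills $M'$.
\end{lemma}

\begin{proof}
On modules with central character $\chi_\mu$ the functor $\theta$ is exact and commutes with direct sums and products, being a summand of some $E\otimes{}_-$. Now $U/\Ann M$ embeds into a product of copies of $M$, and $M'$ is a quotient of a direct sum of copies of $U/\Ann M$.
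\end{proof}

\subsection{Terminal modules}

For each summand $\mathfrak{sl}_k$ of $\ma$, the multiplicities of the coordinates of $\mu+\rho$ form a partition of $k$. The tuple of these partitions is the {\em shape} $\sh(\mu)$. Every tuple of partitions of these sizes is a shape. We order shapes by dominance in each component, and write $\nu\rhd\mu$ if $\sh(\nu)$ is strictly greater than $\sh(\mu)$. Young's rule \cite[Corollary~2.4.7]{Sa}, applied to each factor of $W$, says:
\begin{enumerate}[(Y)]
\item[(Y)] The irreducible $W$-module indexed by $\sh(\mu)$ occurs exactly once in $G_\mu$. All other constituents of $G_\mu$ are indexed by strictly greater shapes.
\end{enumerate}

\begin{definition}\label{defterminal}
A non-zero module $M$ with central character $\chi_\mu$ is {\em $\mu$-terminal} if $\pr_\nu(E\otimes M)=0$ for all $E$ and all $\nu\rhd\mu$. It is {\em terminal} if it is $\mu$-terminal for some $\mu$.
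\end{definition}

For a $U$-$R$-bimodule $B$ we regard $E\otimes B$ as a bimodule with the diagonal left action and with the right action on $B$. The functor $\pr_\mu$ always refers to the left action.

\begin{proposition}\label{key}
Let $M$ be $\mu$-terminal and $R=U/\Ann M$. Then, for each $E$, the bimodule $\pr_\mu(E\otimes R)$ is a finite direct sum of copies of $R$.
\end{proposition}

\begin{proof}
Let $I\subset\End_W(G_\mu)$ be spanned by the classes of those indecomposable projective endofunctors of $\cZ_\mu$ which kill $M$. If $\nu\rhd\mu$, then any composite $\cZ_\mu\to\cZ_\nu\to\cZ_\mu$ of projective functors kills $M$, and so do all its summands. By (P2), $I$ therefore contains every $W$-endomorphism of $G_\mu$ which factors through such a $G_\nu$.

By (Y) we have $G_\mu=S\oplus G'$, where $S$ is irreducible and does not occur in $G'$, while $G'$ is a summand of a finite direct sum of modules $G_\nu$ with $\nu\rhd\mu$. Hence
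\[
\End_W(G_\mu)=\C\oplus\End_W(G')\quad\text{and}\quad\End_W(G')\subset I.
\]
So $I$ has codimension at most one. By (P2), at most one indecomposable projective endofunctor of $\cZ_\mu$ fails to kill $M$, and this must be the identity.

By (P1) and Lemma~\ref{ann} we obtain $\pr_\mu(E\otimes{}_-)\cong\mathrm{Id}^{\oplus m}\oplus\theta$ on $\cZ_\mu$, with $\theta R=0$. We evaluate at $R$. The resulting isomorphism commutes with right multiplication by naturality.
\end{proof}

The {\em adjoint action} of $\ma$ on a bimodule is $\ad(x)b=xb-bx$. We call the bimodule {\em $\ad$-finite} if this action is locally finite. If $E$ is a finite-dimensional $\ad$-stable subspace of a $U$-$R$-bimodule $B$, then $e\otimes r\mapsto er$ is a bimodule map $E\otimes R\to B$.

\begin{corollary}\label{free}
Let $M$ and $R$ be as in Proposition~\ref{key}.
\begin{enumerate}[(i)]
\item Every $\ad$-finite $U$-$R$-bimodule $B$ lies in $\cZ$, and the bimodule $\pr_\mu B$ is a direct sum of copies of $R$.
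\item The ring $R$ is simple, and all $\mu$-terminal modules have the same annihilator.
\end{enumerate}
\end{corollary}

\begin{proof}
The bimodule $B$ is a quotient of a direct sum of bimodules $E\otimes R$. So $B\in\cZ$, and $\pr_\mu B$ is a quotient of a direct sum of copies of $R$. In particular, $\pr_\mu B$ is generated by its $\ad$-invariants. The invariants of $R$ come from the center of $U$, so they are the scalars. Taking for $B$ an ideal of $R$, we find that $R$ is a simple bimodule, and (i) follows. If $M'$ is also $\mu$-terminal, then so is $M\oplus M'$. Thus $\Ann M\cap\Ann M'$ is a maximal ideal, and $\Ann M=\Ann M'$.
\end{proof}

\subsection{Existence of terminal modules}\label{s2.3}

We first define a highest weight module $K_\mu$ for each $\mu$, following \cite[3.1]{IS}. Let $\ma=\mathfrak{sl}_k$ and represent $\mu+\rho$ by a sequence of integers. Let $r_j$ be the number of values which occur in it at least $j$ times. List these values in decreasing order, and concatenate the lists for $j=1,2,\dots$. The result is $\lambda+\rho$ for some $\lambda\in W\cdot\mu$, and we set $K_\mu=L(\lambda)$. For general $\ma$ we take the outer tensor product over the simple summands.

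We also recall the data of \cite[Subsections~11.4 and~11.6]{MS}. There $L(y\cdot\mu)$ is the module $K_\mu$ for which $\lambda+\rho=(r_1-1,\dots,0,r_2-1,\dots,0,\dots)$ on each summand. One is given a simple module $L$, a simple highest weight module $L'$ with $\Ann L'=\Ann L$, and a projective functor $F$ such that $FL'$ is a non-zero direct sum of copies of $L(y\cdot\mu)$. The module $\overline{N}$ is a certain simple subquotient of $FL$; it will not matter which one.

\begin{lemma}\label{exist}
\begin{enumerate}[(i)]
\item For each simple module $L$ with integral central character, some $E\otimes L$ has a simple $\mu$-terminal quotient $N$. Then $L$ embeds into $E^*\otimes N$. The weight $\mu$ may be chosen to depend only on $\Ann L$.
\item The module $K_\mu$ is $\mu$-terminal.
\item The module $\overline{N}$ is $\mu$-terminal.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Among the weights $\mu$ with $\pr_\mu(E\otimes L)\neq0$ for some $E$, choose one of maximal shape. By Lemma~\ref{ann} this condition depends only on $\Ann L$. The module $\pr_\mu(E\otimes L)$ is finitely generated, so it has a simple quotient $N$. This is $\mu$-terminal by maximality. The embedding is obtained by adjunction.

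(ii) We may assume $\ma=\mathfrak{sl}_k$. The module $K_\mu$ is locally finite over the standard parabolic subalgebra with blocks of sizes $r_1,r_2,\dots$, and so is every composition factor $L(\nu)$ of $E\otimes K_\mu$. Hence the coordinates of $\nu+\rho$ are distinct within each block. Any $t$ values therefore occupy at most
\[
\sum_j\min(t,r_j)=\sh(\mu)_1+\dots+\sh(\mu)_t
\]
positions. So $\sh(\mu)$ dominates $\sh(\nu)$.

(iii) The functors $\pr_\nu F$ with $\chi_\nu\neq\chi_\mu$ kill $L'$. By (ii), so do the functors $\pr_\nu(E\otimes F{}_-)$ with $\nu\rhd\mu$. By Lemma~\ref{ann} they all kill $L$. Hence every simple subquotient of $FL$ is $\mu$-terminal.
\end{proof}

\section{From bimodules to modules}\label{s3}

From now on we fix $\mu$ and a simple $\mu$-terminal module $N$. The ring $R=U/\Ann N$ depends only on $\mu$, by Corollary~\ref{free}. In this section $\mk$ is any finite-dimensional Lie algebra containing $\ma$. We will use $\mk=\ma$, $\ml$ and $\g$.

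\subsection{An adjoint pair}

Let $\cB(\mk)$ be the category of $U(\mk)$-$R$-bimodules which are $\ad$-finite for $\ma$. Let $\cM_N(\mk)$ be the category of $\mk$-modules $M$ which lie in $\cZ$ as $\ma$-modules, and for which every $\pr_\mu(E\otimes M)$ is a (possibly empty) direct sum of copies of $N$. Both categories are closed under subquotients and direct sums. Set
\[
\Phi_NB=B\otimes_RN,\qquad
\Psi_NM=\{f\in\Hom_{\C}(N,M)\,:\,\dim\ad(U)f<\infty\}.
\]
The space $\Psi_NM$ is a $U(\mk)$-$R$-subbimodule of $\Hom_\C(N,M)$, because the actions of $\mk$ from the left and of $\ma$ from the right are $\ad$-equivariant. The tensor-hom adjunction makes $\Psi_N$ right adjoint to $\Phi_N$. Both functors, and the adjunction morphisms, commute with restriction from $\mk$ to $\ma$. When $N$ is clear we write $\Phi$ and $\Psi$.

\begin{proposition}\label{adjoint}
\begin{enumerate}[(i)]
\item The functor $\Phi$ maps $\cB(\mk)$ to $\cM_N(\mk)$.
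\item On $\cM_N(\mk)$ the functor $\Psi$ is exact and commutes with direct sums. It kills $M$ if and only if $\pr_\mu(E\otimes M)=0$ for all $E$.
\item The adjunction morphism $B\to\Psi\Phi B$ is bijective for all $B\in\cB(\mk)$.
\end{enumerate}
\end{proposition}

\begin{proof}
All claims concern only the restrictions to $\ma$, so let $\mk=\ma$. We have $\Phi B\in\cZ$ and $\pr_\mu(E\otimes\Phi B)=\Phi(\pr_\mu(E\otimes B))$, so (i) follows from Corollary~\ref{free}.

Under the adjoint action, an $\ad$-finite bimodule $C$ is a direct sum of simple finite-dimensional modules. Exactness, bijectivity and vanishing can therefore be tested on the spaces of invariants $(E\otimes C)^{\ma}$. We have
\begin{equation}\label{inv}
(E\otimes\Psi M)^{\ma}=\Hom_{\ma}(N,E\otimes M)=\Hom_{\ma}(N,\pr_\mu(E\otimes M)).
\end{equation}
As $\pr_\mu(E\otimes M)$ is a direct sum of copies of the simple module $N$, this gives (ii).

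By \eqref{inv}, claim (iii) says that for $C=E\otimes B$ the map
\[
C^{\ma}\to\Hom_{\ma}(N,C\otimes_RN),\qquad c\mapsto(v\mapsto c\otimes v),
\]
is bijective. The center of $U$ acts on an invariant $c$ by $zc=cz=\chi_\mu(z)c$. So neither side changes if we replace $C$ by $\pr_\mu C$. By Corollary~\ref{free} we are reduced to $C=R$. In this case the map is $\C\to\End_{\ma}(N)$, which is bijective by Schur's lemma.
\end{proof}

\subsection{Simple objects and multiplicities}

We now draw the usual consequences of having an exact functor with a fully faithful left adjoint. We identify $\Psi\Phi B$ with $B$.

\begin{proposition}\label{simples}
\begin{enumerate}[(i)]
\item If $B\in\cB(\mk)$ is simple, then $\Phi B$ has a greatest proper submodule, and $\Psi$ kills it. The simple quotient $T_N(B)$ of $\Phi B$ thus satisfies $\Psi T_N(B)\cong B$.
\item If $S\in\cM_N(\mk)$ is simple and $\Psi S\neq0$, then $\Psi S$ is simple and $S\cong T_N(\Psi S)$.
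\item For $M\in\cM_N(\mk)$ and simple $B\in\cB(\mk)$ we have $[M:T_N(B)]=[\Psi M:B]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $M\subsetneq\Phi B$. The projection $\Phi B\to\Phi B/M$ is non-zero, so the adjoint map $B\to\Psi(\Phi B/M)$ is non-zero, hence injective. Its kernel is $\Psi M$, so $\Psi M=0$. By Proposition~\ref{adjoint}(ii), $\Psi$ then kills the sum of all proper submodules of $\Phi B$. This sum is proper, since $\Psi\Phi B\neq0$.

(ii) Let $0\neq B\subset\Psi S$ be a subbimodule. The adjoint map $\Phi B\to S$ is non-zero, hence onto. Applying $\Psi$ shows that $B=\Psi S$. So $\Psi S$ is simple, and $S$ is the simple quotient of $\Phi\Psi S$.

(iii) Applying $\Psi$ to filtrations of $M$ gives $[M:T_N(B)]\leq[\Psi M:B]$. Conversely, let $(B_i)$ be a finite increasing filtration of $\Psi M$, and let $M_i$ be the image of $\Phi B_i\to M$. Then $\Psi M_i=B_i$. If $B_i/B_{i-1}\cong B$, then $M_i/M_{i-1}$ is non-zero, and it is a quotient of $\Phi B$ because $\Phi$ is right exact. By (i) it maps onto $T_N(B)$. This gives the opposite inequality.
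\end{proof}

\section{The rough structure of generalized Verma modules}\label{s4}

In this section we apply the above to $\mk=\ml$ and $\mk=\g$. We fix $h\in\mz$ whose eigenvalues are positive integers on $\n$ and negative integers on $\n^-$.

\subsection{Induced bimodules}

For any $\ml$-module or $U(\ml)$-$R$-bimodule $B$ we set $\Delta(\p,B)=U(\g)\otimes_{U(\p)}B$, where $\n B=0$. This is an exact functor, and
\begin{equation}\label{pbw}
\Delta(\p,B)\cong U(\n^-)\otimes B
\end{equation}
over $\ml$. Here $U(\n^-)$ carries the adjoint action, and its $\mz$-weight spaces are finite-dimensional. In particular, induction maps $\cB(\ml)$ to $\cB(\g)$.

If $B$ is simple, then $\mz$ acts on it by scalars, and $B$ is the top $\mz$-weight space of $\Delta(\p,B)$. Every proper subobject meets this space trivially. Hence, for modules and bimodules alike, $\Delta(\p,B)$ has a unique simple quotient $L(\p,B)$, and its top weight space is $B$.

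\begin{lemma}\label{induced}
Let $B\in\cB(\ml)$ be simple and $V=T_N(B)$. Then $\Delta(\p,V)\in\cM_N(\g)$,
\[
\Psi\Delta(\p,V)\cong\Delta(\p,B)\qquad\text{and}\qquad L(\p,V)\cong T_N(L(\p,B)).
\]
\end{lemma}

\begin{proof}
Let $M$ be the kernel of $\Phi B\to V$, so that $\Psi M=0$. By associativity of the tensor product we have an exact sequence
\[
0\to\Delta(\p,M)\to\Phi\Delta(\p,B)\to\Delta(\p,V)\to0.
\]
Its terms lie in $\cM_N(\g)$. By \eqref{pbw} and Proposition~\ref{adjoint}(ii), $\Psi$ kills the first term. This gives the first isomorphism. As $L(\p,V)$ contains $V$, the bimodule $\Psi L(\p,V)$ is non-zero. By Proposition~\ref{simples}(ii) it is a simple quotient of $\Delta(\p,B)$, hence equal to $L(\p,B)$. The second isomorphism follows.
\end{proof}

\begin{theorem}[Multiplicity formula]\label{formula}
\begin{enumerate}[(i)]
\item For all simple $B,B'\in\cB(\ml)$ we have
\[
[\Delta(\p,T_N(B)):L(\p,T_N(B'))]=[\Delta(\p,B):L(\p,B')].
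\]
\item The module $T_{K_\mu}(B)$ is a simple highest weight $\ml$-module with the same annihilator as $T_N(B)$. The numbers in {\rm(i)} are finite.
\item Every simple $\ml$-module $V$ with integral central character over $\ma$ is isomorphic to $T_N(B)$ for suitable $\mu$, $N$ and $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Claim (i) is Proposition~\ref{simples}(iii) combined with Lemma~\ref{induced}.

Over $\ma$, the simple bimodule $B$ is a quotient of some $E\otimes R$. So $T_{K_\mu}(B)$ is a simple quotient of $E\otimes K_\mu$, hence a highest weight module. Since $T_N(B)$ is a quotient of $\Phi B$ and $B\cong\Psi T_N(B)$, the annihilator of $T_N(B)$ is the left annihilator of $B$, for any $N$. For $N=K_\mu$ the left hand side in (i) is a multiplicity in category $\cO$ for $\g$, so it is finite. This proves (ii).

For (iii), note that $V$ is simple over $\ma$, and choose $N$ by Lemma~\ref{exist}(i). Then $V\subset E^*\otimes N=\Phi(E^*\otimes R)$ over $\ma$, so $V\in\cM_N(\ml)$. Since $\pr_\mu(E\otimes V)\neq0$, we have $\Psi V\neq0$, and Proposition~\ref{simples}(ii) applies.
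\end{proof}

This proves Theorem~\ref{thmII}. It remains to express the result in the language of \cite{MS}.

\subsection{Coker-categories}

We recall the definitions from \cite[Subsections~6.3, 11.6 and~11.7]{MS}. The category $\Coker(N\otimes E)$ consists of the cokernels of maps between direct summands of modules of the form $E\otimes N$, where $E$ varies. Its objects are made into $\ml$-modules by letting $\mz$ act through arbitrary characters. The category
\[
\sY_N=\cO\{\p,\Coker(N\otimes E)\}
\]
consists of the finitely generated, locally $\n$-finite $\g$-modules which, over $\ml$, are direct sums of such objects. Its {\em blocks} are the summands given by generalized central characters of $\g$. Its {\em proper standard} modules are those induced from simple objects of $\Coker(N\otimes E)$.

Call a $\mz$-semisimple module or bimodule {\em bounded} if the real parts of the eigenvalues of $h$ are bounded above. By the PBW theorem, a finitely generated $\mz$-semisimple $\g$-module is locally $\n$-finite if and only if it is bounded. Let $\sY\subset\cB(\g)$ consist of the finitely generated, $\mz$-semisimple, bounded bimodules. It is closed under subquotients, as $U(\g\oplus\ma)$ is noetherian, and it depends only on $\mu$.

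\begin{proposition}\label{equiv}
\begin{enumerate}[(i)]
\item The functors $\Phi_N$ and $\Psi_N$ restrict to mutually inverse blockwise equivalences between $\sY$ and $\sY_N$.
\item The simple objects of $\sY$ are the $L(\p,B)$ with $B\in\cB(\ml)$ simple.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $C\in\sY$. It is generated by a finite-dimensional subspace $E_0$ stable under $\ad\ma$ and $\mz$. By boundedness we may assume that $E_0$ is also stable under $\n$. Since $UE_0=E_0R$, we get
\[
C=U(\g)E_0=U(\n^-)E_0R.
\]
For $0\neq v\in N$, the map $c\mapsto c\otimes v$ makes $\Phi C$ a quotient of the left module $C$. So $\Phi C$ is finitely generated, $\mz$-semisimple and bounded. The displayed equality also shows that each $\mz$-weight space $C_\eta$ is a quotient of some $E\otimes R$. As $R$ is noetherian, the kernel is a quotient of some $E'\otimes R$. Hence $\Phi C_\eta\in\Coker(N\otimes E)$ and $\Phi C\in\sY_N$.

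The adjunction morphism $\Phi\Psi M\to M$ is bijective for $M=E\otimes N=\Phi(E\otimes R)$, by Proposition~\ref{adjoint}(iii). On $\cM_N(\ma)$ the functor $\Phi\Psi$ is right exact and commutes with direct sums. Hence every $M\in\sY_N$ lies in $\cM_N(\g)$ and satisfies $\Phi\Psi M\cong M$, since both statements can be checked over $\ma$. The bimodule $\Psi M=\bigoplus_\eta\Psi M_\eta$ is $\mz$-semisimple and bounded. As $M$ is finitely generated, $\Phi C\to M$ is onto for some finitely generated $C\subset\Psi M$. Applying $\Psi$ gives $C=\Psi M$, so $\Psi M\in\sY$.

Together with Proposition~\ref{adjoint}(iii) this proves the equivalence. It respects blocks, since an element of $U(\g)$ kills $C$ if and only if it kills $\Phi C$.

(ii) Clearly $L(\p,B)\in\sY$. A simple $C\in\sY$ has, by boundedness, a non-zero $\mz$-weight space $B$ with $\n B=0$. If $0\neq B'\subset B$ is a $U(\ml)$-$R$-subbimodule, then $C=U(\n^-)B'$, so $B'=B$. Hence $B$ is simple and $C\cong L(\p,B)$.
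\end{proof}

\subsection{The main result}

By Proposition~\ref{equiv}, the simple objects of $\sY_N$ are the modules $\Phi_NL(\p,B)$. By Proposition~\ref{simples} and Lemma~\ref{induced}, such a module has the unique simple quotient $L(\p,T_N(B))$, which determines $B$. So the set $\Irr^\g(\sY_N)$ of these quotients is indexed by the simple $B\in\cB(\ml)$, and
\begin{equation}\label{dictionary}
X=L(\p,V_X),\qquad V_X=T_N(B),
\end{equation}
for the element $X$ indexed by $B$.

\begin{theorem}\label{main}
Let $N$ and $K$ be simple $\mu$-terminal modules. Then $\xi=\Phi_K\Psi_N$ is a blockwise equivalence $\sY_N\to\sY_K$ preserving proper standard modules. For the induced bijection $\hat\xi:\Irr^\g(\sY_N)\to\Irr^\g(\sY_K)$ and all $X,Y\in\Irr^\g(\sY_N)$ we have
\[
[\Delta(\p,V_X):L(\p,V_Y)]=[\Delta(\p,V_{\hat\xi(X)}):L(\p,V_{\hat\xi(Y)})].
\]
\end{theorem}

\begin{proof}
By Proposition~\ref{equiv}, $\xi$ is a blockwise equivalence. The same proposition for $\g=\p=\ml$ shows that the simple objects of $\Coker(N\otimes E)$ are the $\Phi_NB$ with $B\in\cB(\ml)$ simple. So the proper standard modules are the $\Delta(\p,\Phi_NB)=\Phi_N\Delta(\p,B)$, and $\xi$ preserves them.

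Let $X$ and $Y$ be indexed by $B$ and $B'$. As $\xi$ sends $\Phi_NL(\p,B)$ to $\Phi_KL(\p,B)$, the elements $\hat\xi(X)$ and $\hat\xi(Y)$ are also indexed by $B$ and $B'$. By \eqref{dictionary} and Theorem~\ref{formula}, both multiplicities equal $[\Delta(\p,B):L(\p,B')]$.
\end{proof}

By Lemma~\ref{exist} we may take $N=\overline{N}$ and $K=L(y\cdot\mu)$. Restricting to the integral blocks, we obtain Theorem~\ref{thmI}.

\begin{remark}
Our $\xi$ agrees with the equivalence of \cite[Subsection~11.7]{MS}, so $\hat\xi$ is the same bijection as there. That equivalence is obtained from \cite[Theorem~5]{KM}. It matches
\[
H\otimes_{U(\g)}\Delta(\p,N)\qquad\text{with}\qquad H\otimes_{U(\g)}\Delta(\p,K),
\]
where $H$ is a Harish-Chandra bimodule for $\g$, and $\mz$ acts on $N$ and $K$ by the same suitable character. These modules are the images under $\Phi_N$ and $\Phi_K$ of the single bimodule $H\otimes_{U(\g)}\Delta(\p,R)\in\cB(\g)$. By Proposition~\ref{adjoint}(iii), $\Phi_K\Psi_N$ sends the first to the second, naturally in $H$.
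\end{remark}

\section{Uniqueness of categorified cell modules}\label{s5}

We finish with an application of the case $\g=\p=\ma$. For a right cell $\mathbf{R}$ of $W$, let $\cO_0^{\hat{\mathbf{R}}}$ be the Serre subcategory of $\cO_0$ generated by the $L(x\cdot0)$ with $x\leq_{\mathsf{R}}\mathbf{R}$. Let $\mathscr{C}^{\mathbf{R}}$ be the category of modules presentable by the projective covers in $\cO_0^{\hat{\mathbf{R}}}$ of the $L(x\cdot0)$, $x\in\mathbf{R}$. This is the ungraded categorification of the cell module from \cite[Subsection~4.3]{MS}.

We need three standard facts on cells, see \cite{KL} and \cite[Kapitel~14 and~16]{Ja}. They were not used in the preceding sections.
\begin{enumerate}[(C1)]
\item We have $x\leq_{\mathsf{R}}w$ if and only if $L(x\cdot0)$ is a subquotient of some $E\otimes L(w\cdot0)$.
\item If $x$ and $w$ lie in the same left cell, then $\Ann L(x\cdot0)=\Ann L(w\cdot0)$.
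\item In type $A$, a left cell and a right cell in the same two-sided cell intersect.
\end{enumerate}
The following is \cite[Theorem~I]{MS}, in the ungraded form in which it is proved there.

\begin{corollary}[Uniqueness theorem]
If the right cells $\mathbf{R}_1$ and $\mathbf{R}_2$ lie in the same two-sided cell, then there is an equivalence $\mathscr{C}^{\mathbf{R}_1}\to\mathscr{C}^{\mathbf{R}_2}$ commuting with projective functors.
\end{corollary}

\begin{proof}
Let $\mathbf{R}$ be a right cell and $L=L(w\cdot0)$ with $w\in\mathbf{R}$. Choose $\mu$ and $N$ by Lemma~\ref{exist}(i). The subquotients of the modules $E\otimes L$ and those of the modules $E\otimes N$ generate the same Serre subcategory $\mathcal{S}$ of $\cO$. By (C1), $\pr_0\mathcal{S}=\cO_0^{\hat{\mathbf{R}}}$.

By Proposition~\ref{adjoint}(i), $N$ is the only simple object of $\pr_\mu\mathcal{S}$. Simple modules have no self-extensions in $\cO$, so $\pr_\mu\mathcal{S}$ is semisimple. Hence $N$, and with it every $E\otimes N$, is projective in $\mathcal{S}$. By adjunction, $L(x\cdot0)\in\mathcal{S}$ is a quotient of some $E\otimes N$ if and only if $N$ is a subquotient of some $E\otimes L(x\cdot0)$. The latter condition does not change if $N$ is replaced by $L$, so by (C1) it means $x\in\mathbf{R}$. Therefore
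\[
\mathscr{C}^{\mathbf{R}}=\pr_0\Coker(N\otimes E).
\]

By (C2) and (C3) we can choose $w_i\in\mathbf{R}_i$ such that the two modules $L(w_i\cdot0)$ have the same annihilator. We may then use the same $\mu$ for both, and Theorem~\ref{main} gives the equivalence. It commutes with projective functors, since $\theta(B\otimes_RN)\cong(\theta B)\otimes_RN$ naturally in $B$ and $\theta$.
\end{proof}

\end{document}
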